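\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
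\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Monadicity of the Bousfield--Kuhn functor beyond spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sC$ be a presentable $\infty$-category in which filtered colimits commute with finite limits. For $k\geq n+3$ we show that the Bousfield--Kuhn functor makes the $v_n$-periodic localization of $\mathbb{E}_k$-groups in $\sC$ monadic over $T(n)$-local spectrum objects. The bound $n+3$ is optimal at every prime and every height $n\geq 1$. For $\infty$-topoi, algebraic theories and motivic spaces over a perfect field, one can take $k=0$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and let $n\geq 1$. Quillen \cite{Qui} showed that simply connected spaces become Lie algebras once the rational equivalences are inverted. There is a counterpart at height $n$, which goes back to Bousfield \cite{Bou94,Bou01} and Kuhn \cite{Kuh}. Choose a finite pointed complex $V$ of type $n$ with a $v_n$ self-map $v\colon \Sigma^dV\to V$. A map of pointed spaces is a \emph{$v_n$-equivalence} if it is inverted by the functor
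\begin{equation}\label{eq:tel}
X\longmapsto \colim\bigl(X^V\xrightarrow{v}\Omega^dX^V\xrightarrow{v}\Omega^{2d}X^V\to\cdots\bigr).
\end{equation}
Inverting these maps gives an $\infty$-category $\sM_n^f$, which carries the Bousfield--Kuhn functor $\Phi\colon \sM_n^f\to\Sp_{T(n)}$. Eldred, Heuts, Mathew and Meier \cite{EHMM} proved that $\Phi$ is monadic. Heuts \cite{Heu} then identified the monad, obtaining an equivalence $\sM_n^f\simeq\Lie(\Sp_{T(n)})$ with spectral Lie algebras. More recently, Shi \cite{Shi} gave a universal property of $\Phi$, and Barkan, Heuts and Shi \cite{BHS} made a precise comparison between $v_n$-equivalences and $T(n)$-homology equivalences.

These results concern spaces, but formula \eqref{eq:tel} makes sense much more widely. Call an $\infty$-category $\sC$ \emph{differentiable} if it is presentable and its filtered colimits commute with finite limits. All compactly generated $\infty$-categories and all $\infty$-topoi are examples. Formula \eqref{eq:tel} defines $v_n$-equivalences in $\sC_*$. It therefore also defines them in the $\infty$-category $\Grp_k(\sC)$ of grouplike $\mathbb{E}_k$-monoids, where we put $\Grp_0(\sC)=\sC_*$. They are the maps inverted by a Bousfield--Kuhn functor, which induces
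\[
\Phi\colon \Grp_k(\sC)[v_n^{-1}]\longrightarrow \Sp_{T(n)}(\sC):=\Sp_{T(n)}\otimes\sC .
\]
The simplest extension of \cite{EHMM} would say that this functor is always monadic. That is false. We determine exactly how many loop structures are needed to make it true.

\begin{thm}\label{thm:main}
Let $p$ be any prime, $n\geq 1$ and $k\geq 0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k\geq n+3$, then for every differentiable $\sC$ the functor $\Phi$ exhibits $\Grp_k(\sC)[v_n^{-1}]$ as monadic over $\Sp_{T(n)}(\sC)$. The monad preserves sifted colimits, and there is an equivalence
\[
\Grp_k(\sC)[v_n^{-1}]\simeq \Fun^{R}\bigl(\sC^{\op},\Lie(\Sp_{T(n)})\bigr)
\]
with limit-preserving functors into spectral Lie algebras.
\item If $k\leq n+2$, there is a compactly generated $\sC$ for which $\Phi$ is not monadic.
\end{enumerate}
\end{thm}

In many homotopy theories groups can be delooped, and the restriction on $k$ disappears.

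\begin{thm}\label{thm:examples}
The conclusions of Theorem \ref{thm:main}\textup{(a)} hold with $k=0$ when $\sC$ is
\begin{enumerate}[label=\textup{(\roman*)}]
\item an $\infty$-topos;
\item the $\infty$-category $\mathcal{P}_\Sigma(\sK)$ of models of an algebraic theory;
\item the $\infty$-category of motivic spaces over a perfect field.
\end{enumerate}
\end{thm}

For example, $v_n$-periodic pointed motivic spaces are the same as $\mathbb{A}^1$-invariant Nisnevich sheaves of $T(n)$-local Lie algebras. The stable category underlying them consists of $S^1$-spectra; we make no claim about $\mathbb{P}^1$-spectra. When $\sC$ is the $\infty$-category of spaces we recover the theorems of \cite{EHMM} and \cite{Heu}, both of which enter the proofs. The case of presheaf categories follows from those theorems objectwise.

The main point in (a) is that the localization from $(n+3)$-connective spaces to $\sM_n^f$ has a section which preserves finite limits. Such a section can be applied to the models of any finite limit theory. The connectivity estimate behind it combines results of Bousfield and of Carmeli, Schlank and Yanovski \cite{CSY}, as in \cite{BHS}. For (b), we show that in connectivity $n+2$ the fiber of a map between two infinite loop spaces can have a bottom homotopy group that is detected by higher roots of unity in Morava $E$-theory. We then construct a $\Phi$-split simplicial object whose realization is obstructed by this group.

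Sections 2 and 3 contain the background on periodic localizations and on monads. We prove Theorem \ref{thm:main}(a) in Section 4, Theorem \ref{thm:examples} in Section 5 and Theorem \ref{thm:main}(b) in Section 6. A functor is \emph{left exact} if it preserves finite limits and \emph{finitary} if it preserves filtered colimits. We write $\cS_{\geq k}$ for the $\infty$-category of pointed $k$-connective, that is $(k-1)$-connected, spaces. Limits in it are the $k$-connective covers $\tau_{\geq k}$ of ordinary limits. Eilenberg--MacLane spaces are written $B^j\pi$, and $T(0)=H\mathbb{Q}$.

\section{The category $\sM_n^f(\sC)$}

We first recall the facts about spaces that we use. They hold at every height $i\geq1$. We write $\Phi_i$ for the Bousfield--Kuhn functor of height $i$, so that $\Phi=\Phi_n$. Our spaces need not be $p$-local. This changes nothing, since the maps $X\leftarrow\tau_{\geq2}X\to(\tau_{\geq2}X)_{(p)}$ are $v_i$-equivalences.

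\begin{enumerate}[label=(F\arabic*)]
\item The $\infty$-category $\sM_n^f$ is compactly generated. The localization $M\colon\cS_*\to\sM_n^f$ is left exact and finitary. The functor $\Phi\colon\sM_n^f\to\Sp_{T(n)}$ is conservative, has a left adjoint and preserves sifted colimits. See \cite[Theorems 2.2 and 2.3, Proposition 3.21]{Heu} and \cite[Proposition 4.1]{EHMM}.
\item We have $\Phi\Omega^\infty\simeq L_{T(n)}$, and $\Omega^\infty(\Phi X)^V$ is given by \eqref{eq:tel} \cite{Kuh}. For large $r$, the functor $\Phi$ preserves geometric realizations of $r$-connected spaces \cite[proof of Proposition 4.1]{EHMM}.
\item Call a pointed space \emph{$m$-trivial} if its homotopy groups are torsion and $\Phi_i$ vanishes on it for $1\leq i\leq m$. A sufficiently highly connected $m$-trivial space is $T(i)$-acyclic for $0\leq i\leq m$. See \cite{Bou01} or \cite[Theorem 3.7]{Heu}.
\item If $\pi$ is a torsion abelian group and $j>i$, then $B^j\pi$ is $T(i)$-acyclic \cite[Theorem E]{CSY}.
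\end{enumerate}

The following consequence should be compared with \cite[Theorems 1.3 and 1.14]{BHS}.

\begin{lem}\label{lem:acyclic}
Let $m\geq0$, and let $F$ be an $(m+1)$-connective $m$-trivial space with solvable fundamental group. Then $F$ is $T(i)$-acyclic for $0\leq i\leq m$. Hence a map of connected spaces with fiber $F$ is a $T(i)$-equivalence for these $i$.
\end{lem}
\begin{proof}
A fibration with acyclic fiber is a homology equivalence. Apply this to a finite part of the Postnikov tower of $F$, using (F4) for the layers and (F3) for a highly connected cover. The fundamental group only matters when $m=0$. It is then locally finite, hence rationally acyclic.
\end{proof}

Now let $\sC$ be differentiable. For a compactly generated $\infty$-category $\sA$, put
\[
\sA(\sC)=\Fun^{\lex}\bigl((\sA^\omega)^{\op},\sC\bigr)\simeq\sA\otimes\sC\simeq\Fun^R(\sC^{\op},\sA);
\]
see \cite[Proposition 4.8.1.17]{HA}. The recognition principle for iterated loop spaces \cite[Theorem 5.2.6.10]{HA} gives $\cS_{\geq k}(\sC)\simeq\Grp_k(\sC)$. We also obtain $\infty$-categories $\sM_n^f(\sC)$ and $\Sp_{T(n)}(\sC)$.

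To study these we present $\sC$ as a left exact localization of a compactly generated $\infty$-category. Choose a regular cardinal $\kappa$ such that $\sC$ is $\kappa$-compactly generated and its subcategory $\sK$ of $\kappa$-compact objects is closed under finite limits. Put $\sC'=\Ind(\sK)$. The colimit functor $\lambda\colon\sC'\to\sC$ has a fully faithful right adjoint $\rho$. Every cospan in $\sC'$ is a filtered colimit of cospans in $\sK$, so differentiability implies that $\lambda$ is left exact.

Postcomposition gives an adjunction $\lambda\colon\sA(\sC')\rightleftarrows\sA(\sC):\!\rho$, again with $\rho$ fully faithful. Exchanging the variables gives
\[
\sA(\sC')\simeq\Fun^{\lex}(\sK^{\op},\sA).
\]
Thus every left exact functor $G\colon\sA\to\sB$ of compactly generated $\infty$-categories induces a functor $G_*\colon\sA(\sC')\to\sB(\sC')$, naturally in $G$.

\begin{lem}\label{lem:coeff}
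If $G$ is left exact and finitary, there is a functor $G_\sC\colon\sA(\sC)\to\sB(\sC)$ with $G_\sC\lambda\simeq\lambda G_*$. It does not depend on the presentation of $\sC$. If $G$ has a left adjoint, then so does $G_\sC$, and $\rho G_\sC\simeq G_*\rho$.
\end{lem}
\begin{proof}
Let $b\in\sB$ be compact. The finitary functor $\Map(b,G-)$ is the colimit of the functors $\Map(a,-)$, indexed by the pairs consisting of a compact $a\in\sA$ and a map $b\to Ga$. This colimit is filtered. Indeed, a finite diagram of such pairs has a limit $b\to Ga'$ by left exactness, and this map factors through $Ga$ for some compact $a\to a'$. Therefore
\begin{equation}\label{eq:coeff}
(G_*X)(b)\simeq\colim_{b\to Ga}X(a)
\end{equation}
in $\sC'$. It follows that $G_*$ preserves the maps inverted by $\lambda$. So it descends to a functor $G_\sC$, which is given by the same formula in $\sC$. If $G$ has a left adjoint, that adjoint preserves compact objects, and \eqref{eq:coeff} is precomposition with it. In that case $G_\sC$ is accessible, preserves limits and commutes with $\rho$.
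\end{proof}

The construction is compatible with composition. Applying it to $M$ and $\Phi$, and omitting the subscript $\sC$, we get
\[
\Grp_k(\sC)\xrightarrow{\;M\;}\sM_n^f(\sC)\xrightarrow{\;\Phi\;}\Sp_{T(n)}(\sC).
\]

\begin{defn}
The composite of these two functors, also written $\Phi$, is the \emph{Bousfield--Kuhn functor} of $\Grp_k(\sC)$.
\end{defn}

The forgetful functor $\Grp_k(\sC)\to\sC_*$ is induced by $\Omega^k\colon\cS_{\geq k}\to\cS_*$. Hence $\Phi$ of a group is the $k$-fold suspension of $\Phi$ of its underlying pointed object. For $X\in\sC_*$, the value of $\Phi X$ on the periodic compact generator $L_{T(n)}\Sigma^\infty V$ is \eqref{eq:tel}, by (F2). So the maps inverted by $\Phi$ are exactly the $v_n$-equivalences.

\section{Monads and localizations}

A right adjoint $G\colon\sX\to\sY$ is \emph{monadic} if it induces an equivalence from $\sX$ to the algebras over the associated monad. We need both directions of the Barr--Beck--Lurie theorem.

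\begin{thm}[{\cite[Theorem 4.7.3.5]{HA}}]\label{thm:BB}
A right adjoint $G\colon\sX\to\sY$ is monadic if and only if it is conservative and every $G$-split simplicial object of $\sX$ has a colimit which is preserved by $G$.
\end{thm}

Recall that the \v{C}ech nerve of a map with a section is split. Localizations will be recognized as follows.

\begin{lem}\label{lem:loc}
Let $F\colon\sX\to\sY$ be a functor and $W$ the class of maps it inverts. Suppose that $s\colon\sY\to\sX$ satisfies $Fs\simeq\id$, and that $sF$ is connected to the identity by a zigzag of natural transformations with components in $W$. Then $F$ induces an equivalence $\sX[W^{-1}]\simeq\sY$.
\end{lem}
\begin{proof}
Write $F=\bar F\gamma$, where $\gamma$ is the localization. Then $\bar F\gamma s\simeq\id$. The zigzag gives $\gamma s\bar F\gamma\simeq\gamma$, so that $\gamma s\bar F\simeq\id$.
\end{proof}

\section{The Bousfield--Kuhn functor is monadic for $k\geq n+3$}

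By Theorem \ref{thm:BB} and Heuts' equivalence $\sM_n^f\simeq\Lie(\Sp_{T(n)})$ \cite[Theorem 2.6]{Heu}, Theorem \ref{thm:main}(a) follows from the next two propositions.

\begin{prop}\label{prop:monadic}
For every differentiable $\sC$, the functor $\Phi\colon\sM_n^f(\sC)\to\Sp_{T(n)}(\sC)$ is conservative, has a left adjoint and preserves sifted colimits.
\end{prop}
\begin{proof}
Sifted colimits commute with finite limits in $\sM_n^f$, since by (F1) this can be checked in $\Sp_{T(n)}$. Thus sifted colimits in $\Fun^{\lex}(\sK^{\op},\sM_n^f)$ are computed objectwise, and $\Phi_*$ is conservative and preserves them. Now use Lemma \ref{lem:coeff}. It provides the left adjoint. The relation $\rho\Phi\simeq\Phi_*\rho$ gives conservativity, and $\Phi\lambda\simeq\lambda\Phi_*$ gives the statement about colimits.
\end{proof}

\begin{prop}\label{prop:localization}
For $k\geq n+3$, the functor $M\colon\Grp_k(\sC)\to\sM_n^f(\sC)$ is the localization at the $v_n$-equivalences.
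\end{prop}

This rests on a statement about spaces. Let $\sT_k\subset\cS_{\geq k}$ be the full subcategory of $(n-1)$-trivial spaces. It is closed under finite limits.

\begin{prop}\label{prop:section}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $k\geq n+2$, the inclusion $\sT_k\subset\cS_{\geq k}$ has a right adjoint $C$. The counit $CX\to X$ is a $v_n$-equivalence.
\item For $k\geq n+3$, the functor $M\colon\sT_k\to\sM_n^f$ has a fully faithful right adjoint $s$.
\end{enumerate}
In particular, $C$ and $s$ are left exact as functors into $\cS_{\geq k}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:localization}]
By Proposition \ref{prop:monadic}, the functor $M$ inverts exactly the $v_n$-equivalences. On $\cS_{\geq k}$ we have natural $v_n$-equivalences $\id\leftarrow C\to sM$ between left exact functors. Put $s'=\lambda s_*\rho$. Then $Ms'\simeq\lambda M_*s_*\rho\simeq\id$. For $X\in\Grp_k(\sC)$ there is a natural zigzag
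\[
X\simeq\lambda\rho X\longleftarrow\lambda C_*\rho X\longrightarrow\lambda s_*M_*\rho X\longrightarrow\lambda s_*\rho\lambda M_*\rho X\simeq s'MX .
\]
Since $M\lambda\simeq\lambda M_*$, the first two arrows are inverted by $M$. The third is sent to $\lambda$ of the unit $M_*\rho X\to\rho\lambda M_*\rho X$, which is also an equivalence. Lemma \ref{lem:loc} finishes the proof.
\end{proof}

To prove Proposition \ref{prop:section} we construct a version of Bousfield's localization $L_m^f$ in an explicit connectivity. A map of simply connected spaces is a \emph{$v_{\leq m}$-equivalence} if it is a rational equivalence and a $v_i$-equivalence for $1\leq i\leq m$.

\begin{prop}\label{prop:Lm}
For $m\geq0$ and $k\geq m+3$, there is a left exact reflective localization $L_m\colon\cS_{\geq k}\to\cS_{\geq k}$ which inverts exactly the $v_{\leq m}$-equivalences.
\end{prop}

The proof uses two lemmas. The second is a variant of Bousfield's results on suspensions of homology equivalences \cite{Bou94,Bou01}.

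\begin{lem}\label{lem:sifted}
For $i\geq1$, the functor $\Phi_i\colon\cS_{\geq2}\to\Sp_{T(i)}$ preserves sifted colimits.
\end{lem}
\begin{proof}
Filtered colimits are covered by (F1). Let $X_\bullet$ be a simplicial object of $\cS_{\geq2}$. Realization preserves levelwise fiber sequences with connected base \cite[Lemma 4.3]{EHMM}. Therefore $|\tau_{\leq r}X_\bullet|$ is built by finitely many fibrations from the spaces $|B^j\pi_jX_\bullet|$ with $2\leq j\leq r$. Each of these is the infinite loop space of an $H\ZZ$-module, so $\Phi_i$ vanishes on it. It follows that $|\tau_{>r}X_\bullet|\to|X_\bullet|$ is a $v_i$-equivalence. So is each map $\tau_{>r}X_q\to X_q$. Now take $r$ large and apply (F2).
\end{proof}

\begin{lem}\label{lem:smash}
Let $i\geq1$, let $Z\to Z'$ be a $T(i)$-equivalence of pointed spaces, and let $Y$ be simply connected. Then $Z\wedge Y\to Z'\wedge Y$ is a $v_i$-equivalence.
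\end{lem}
\begin{proof}
By Lemma \ref{lem:sifted}, the functor $Z\mapsto\Phi_i(Z\wedge Y)$ on $\cS_*$ preserves sifted colimits. It is therefore left Kan extended from finite pointed sets. This makes it a colimit of functors $Z\mapsto L_{T(i)}(\Sigma^\infty_+Z^{\times q}\otimes N)$, with $q\geq0$ and $N$ a spectrum. Each of these inverts $T(i)$-equivalences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lm}]
Let $W$ be the class of $v_{\leq m}$-equivalences in $\cS_{\geq k}$. By Lemma \ref{lem:sifted} it is closed under sifted colimits.

Let $f\colon X\to X'$ belong to $W$ and let $Y\in\cS_{\geq k}$. The ordinary fiber of $\Omega f$ is $m$-trivial and $(k-2)$-connective, and $k-2\geq m+1$. By Lemma \ref{lem:acyclic}, $\Omega f$ is a $T(i)$-equivalence for $i\leq m$. Apply Lemma \ref{lem:smash} to the natural fiber sequence
\[
(\Omega X)_+\wedge Y\longrightarrow X\vee Y\longrightarrow X .
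\]
It shows that the rational equivalence $f\vee Y$ belongs to $W$. Hence $W$ is closed under finite coproducts, and so under all colimits in the arrow category.

The class $W$ satisfies two-out-of-three. It is accessible, being the preimage of the equivalences under finitary functors. It is thus a strongly saturated class generated by a set, and $L_m$ exists by \cite[Proposition 5.5.4.15]{HTT}. Finally, $W$ is closed under finite limits, by left exactness of the $\Phi_i$ and the Mayer--Vietoris sequence of rational homotopy groups. This implies that $L_m$ is left exact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:section}]
For $k\geq n+2$ the localization $L_{n-1}$ is defined, and its kernel is $\sT_k$. Let $CX$ be the fiber of $X\to L_{n-1}X$ in $\cS_{\geq k}$. Left exactness gives $CX\in\sT_k$. The functor $C$ is right adjoint to the inclusion, because $\Map(Z,L_{n-1}X)\simeq*$ for $Z\in\sT_k$. By Lemma \ref{lem:smash}, $\Sigma^kV$ lies in $\sT_k$. Therefore $\Map(\Sigma^kV,L_{n-1}X)\simeq*$, and $\Phi L_{n-1}X=0$. This proves (a).

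For $k\geq n+3$ the localization $L_n$ is defined as well. It preserves $\sT_k$, and on $\sT_k$ it inverts exactly the $v_n$-equivalences. Let $\sM'\subset\sT_k$ consist of the $L_n$-local objects. For any pointed space $X$ we have natural $v_n$-equivalences
\[
X\longleftarrow C\tau_{\geq k}X\longrightarrow L_nC\tau_{\geq k}X .
\]
By Lemma \ref{lem:loc}, the functor $L_nC\tau_{\geq k}\colon\cS_*\to\sM'$ is the localization at the $v_n$-equivalences. So it can be identified with $M$, and we take $s$ to be the inclusion of $\sM'$.
\end{proof}

We record a consequence for use in Section 6.

\begin{cor}\label{cor:homology}
A $v_n$-equivalence in $\sT_{n+2}$ is a $T(i)$-equivalence for $0\leq i\leq n$. On $\sT_{n+2}$ we have $L_{T(n)}\Sigma^\infty\simeq\Sigma^\infty_{T(n)}M$ for a colimit-preserving functor $\Sigma^\infty_{T(n)}\colon\sM_n^f\to\Sp_{T(n)}$.
\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{lem:acyclic}. It implies that the colimit-preserving functor $L_{T(n)}\Sigma^\infty$ on $\sT_{n+3}$ descends to the reflective localization $\sM_n^f$. For $X\in\sT_{n+2}$, apply the first statement to $\tau_{\geq n+3}X\to X$.
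\end{proof}

\section{Homotopy theories with deloopings}

Theorem \ref{thm:examples} is a special case of the following criterion.

\begin{prop}\label{prop:deloop}
Let $k=n+3$. Let $\sC$ be a differentiable $\infty$-category which is a full subcategory of an $\infty$-topos $\sX$, closed under finite limits. Suppose that for every $G\in\Grp_k(\sC)$ the object $\beta G=B^k\tau_{\geq1}G$, formed in $\sX$, belongs to $\sC$. Then $M\colon\sC_*\to\sM_n^f(\sC)$ is the localization at the $v_n$-equivalences.
\end{prop}
\begin{proof}
The functors $B^k$ and $\Omega^k$ identify $\Grp_k(\sX)$ with the pointed $k$-connective objects of $\sX$ \cite[Theorem 5.2.6.15]{HA}. We thus have natural maps
\[
\Omega^k\beta G\simeq\tau_{\geq1}G\longrightarrow G,\qquad \beta\Omega^kX\simeq\tau_{\geq k+1}X\longrightarrow X .
\]
They become equivalences after looping $k+1$ times, so they are $v_n$-equivalences in $\sC$. The functor $\Omega^k\colon\sC_*\to\Grp_k(\sC)$ preserves and reflects $v_n$-equivalences. Hence $\beta$ preserves them, and the two functors induce inverse equivalences of the localizations. The functor $\Omega^k$ is induced by $\tau_{\geq k}\colon\cS_*\to\cS_{\geq k}$, so it commutes with $M$. Now apply Proposition \ref{prop:localization}.
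\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Proposition \ref{prop:monadic}, it is enough to check the hypothesis of Proposition \ref{prop:deloop}. In case (i), take $\sX=\sC$. In case (ii), take $\sX$ to be all presheaves on $\sK$. There $\beta$ is computed objectwise and preserves finite products.

In case (iii), take $\sX$ to be the Nisnevich sheaves on smooth schemes over the field. Motivic spaces are closed under limits and filtered colimits in $\sX$, so they form a differentiable $\infty$-category. We use two theorems of Morel \cite[Theorems 5.46 and 6.1, Corollaries 6.2 and 6.3]{Mor}, supplemented for finite fields by \cite{HK}. First, the homotopy sheaves $\pi_j$, $j\geq1$, of a pointed motivic space are strictly $\mathbb{A}^1$-invariant whenever they are abelian. Second, a pointed simply connected sheaf with strictly $\mathbb{A}^1$-invariant homotopy sheaves is a motivic space. The nonzero homotopy sheaves of $\beta G$ are among the abelian sheaves $\pi_jG$ with $j\geq1$, so $\beta G$ is a motivic space.
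\end{proof}

\section{The bound $n+3$ is optimal}

In this section $\sT=\sT_{n+2}$ and $\tau=\tau_{\geq n+3}$. Let $E$ be a Morava $E$-theory of height $n$ with residue field $\overline{\mathbb{F}}_p$, and let $K=E/\mathfrak{m}$ be the associated Morava $K$-theory. Every $T(n)$-equivalence is a $K$-equivalence.

By a theorem of Hopkins and Lurie \cite[Corollary 5.3.26]{HL}, in the form explained in \cite[Section 1]{BCSY}, there is a map of spectra
\[
\chi\colon\Sigma^nH\ZZ/p^\infty\longrightarrow gl_1E
\]
with the following property. For each finite abelian $p$-group $\pi$, the characters $\chi\circ c$ with $c\in\mathrm{Hom}(\pi,\ZZ/p^\infty)$ induce an isomorphism of algebras $K_*B^n\pi\cong\prod_cK_*$. Let $I(\pi)$ be the augmentation ideal of $K_*B^n\pi$. Passing to filtered colimits gives three facts about arbitrary torsion abelian groups $\pi$.
\begin{enumerate}[label=(H\arabic*)]
\item We have $I(\pi)^2=I(\pi)$, and $K_*$ is flat over $K_*B^n\pi$.
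\item A surjection $\pi\to\pi'$ induces a surjection $I(\pi)\to I(\pi')$.
\item If $c\colon\pi\to\ZZ/p^\infty$ is nonzero, then the class of $\chi\circ c$ in $K^0(B^n\pi)$ is different from $1$.
\end{enumerate}

Let $X\in\sT$ and $\pi=\pi_{n+2}X$. The fiber sequence $B^{n+1}\pi\to\tau X\to X$ gives a ring map $K_*B^n\pi\to K_*\Omega\tau X$. By (H1) the bar spectral sequence collapses, so that
\[
K_*\Omega X\cong K_*\Omega\tau X\otimes_{K_*B^n\pi}K_* .
\]

\begin{defn}
A space $X\in\sT$ is \emph{good} if the map $I(\pi_{n+2}X)\to K_*\Omega\tau X$ is zero. Equivalently, the surjection $K_*\Omega\tau X\to K_*\Omega X$ is an isomorphism.
\end{defn}

If $Z\to X$ is a $v_n$-equivalence in $\sT$, then $K_*\Omega\tau Z\cong K_*\Omega\tau X$ by Corollary \ref{cor:homology}. So in this situation $Z$ is good whenever $X$ is good.

Goodness is the borderline case in Question 1 of \cite{BHS}. Their Corollary 1.7 shows that the infinite loop spaces of $L_{n-1}^f$-acyclic spectra are good. Our counterexample needs a space which is not good and is only one step removed from infinite loop spaces.

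\begin{prop}\label{prop:bad}
There are a space $Z\in\sT$ which is not good and a pointed map $u$ between infinite loop spaces such that $MZ\simeq\fib(Mu)$.
\end{prop}

We postpone the proof and define the $\infty$-category which will serve as the counterexample. Let $\sA$ be a pointed $\infty$-category with finite limits. A spectrum object $A=(A_j)_{j\geq0}$ of $\sA$ is \emph{local} if $A_j^F\simeq*$ for all $j$ and all finite pointed complexes $F$ that are $T(i)$-acyclic for $0\leq i\leq n$. We write $\ul A=A_0$.

\begin{defn}
A \emph{datum} in $\sA$ is a triple $D=(A,A',f)$, where $A$ and $A'$ are local spectrum objects and $f\colon\ul A\to\ul A'$ is a map in $\sA$. We put $X(D)=\fib(f)$. A \emph{model} is a datum $D$ together with an object $T$ and a retraction diagram $X(D)\to T\to X(D)$. Models form an $\infty$-category $\Mod(\sA)$.
\end{defn}

A model is a diagram of a fixed small shape in which certain finite cones are required to be limit cones. By \cite[Proposition 5.3.6.2]{HTT}, there is therefore a small $\infty$-category $\sK$ with finite colimits such that $\Mod(\sA)\simeq\Fun^{\lex}(\sK^{\op},\sA)$, naturally in $\sA$. Put
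\[
\sC=\Ind(\sK)\simeq\Mod(\cS_*).
\]
Then $\Grp_{n+2}(\sC)\simeq\Mod(\cS_{\geq n+2})$, and the functors $M$ and $\Phi$ act termwise.

A local spectrum object of $\cS_{\geq n+2}$ is the same thing as an $L_n^f$-local spectrum $A$, with $\ul A=\Omega^\infty\tau_{\geq n+2}A$. Its terms lie in $\sT$ exactly when $A$ is also $L_{n-1}^f$-acyclic. We then call $A$ \emph{monochromatic}. A datum in $\cS_{\geq n+2}$ is monochromatic if both of its spectra are. The next lemma says that for such a datum the whole of $X(D)$, including its bottom homotopy group, is determined by its image in $\sM_n^f$.

\begin{lem}\label{lem:rigid}
Let $Z\in\sT$. Let $X$ be either $\ul A$ for a monochromatic spectrum $A$, or $X(D)$ for a monochromatic datum $D$. Then $\Map(Z,X)\to\Map(MZ,MX)$ is an equivalence.
\end{lem}
\begin{proof}
The second case follows from the first by taking fibers. For $X=\ul A$ the source is $\Map(\Sigma^\infty Z,A)$. By Corollary \ref{cor:homology} we may replace $Z$ by $\tau Z$, and then $X$ by $\tau X$. By Lemma \ref{lem:acyclic}, the $v_{\leq n}$-equivalences in $\cS_{\geq n+3}$ become $L_n^f$-equivalences of suspension spectra. So $\tau X$ is an $L_n$-local object of $\sT_{n+3}$. It thus lies in the image of $s$, and the claim follows from Proposition \ref{prop:section}(b).
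\end{proof}

The other ingredient is that every monochromatic datum has a $\Phi$-split cover by a good one.

\begin{prop}\label{prop:cover}
For every monochromatic datum $D$ there is a map of monochromatic data $D_0\to D$ such that $\Phi D_0\to\Phi D$ has a section and $X(D_0)$ is good.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
We first treat $k=n+2$, with $\sC$ as above. Take $Z$ and $u$ from Proposition \ref{prop:bad}. Let $A$ and $A'$ be the monochromatic layers $M_n^f$ of the spectra underlying the source and target of $u$. By Lemma \ref{lem:rigid}, $Mu$ lifts to a map $f\colon\ul A\to\ul A'$. This gives a monochromatic datum $D$ with $MX(D)\simeq MZ$. If $D'$ is any monochromatic datum with $MX(D')\simeq MZ$, the same lemma provides a $v_n$-equivalence $Z\to X(D')$. Hence
\begin{equation}\label{eq:notgood}
MX(D')\simeq MZ\quad\Longrightarrow\quad X(D')\text{ is not good.}
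\end{equation}

\emph{A split simplicial object.} Choose $D_0\to D$ as in Proposition \ref{prop:cover}, and let $D_\bullet$ be its \v{C}ech nerve. Write $X=X(D)$ and $X_\bullet=X(D_\bullet)$. Let $\pi'$ be the image of $\pi_{n+2}X_0$ in $\pi=\pi_{n+2}X$, and put
\[
\widetilde X=X\times_{B^{n+2}\pi}B^{n+2}\pi' .
\]
Then $\tau\widetilde X\simeq\tau X$. Since $X_0$ is good, (H2) shows that $\widetilde X$ is good. The map $\widetilde X\to X$ is a monomorphism in $\cS_{\geq n+2}$, and each $X_q\to X$ factors through $X_0$. So the augmentation of $X_\bullet$ lifts uniquely to $\widetilde X$.

Let $V'=\Sigma^{n+3}V$, which belongs to $\sT_{n+3}$ and has $\widetilde K_*V'\neq0$. Define retractive spaces
\[
\widetilde T=\widetilde X\vee V'\longrightarrow\widetilde X,\qquad T_\bullet=X_\bullet\times_{\widetilde X}\widetilde T\longrightarrow X_\bullet .
\]
Then $(D_\bullet,T_\bullet)$ is a simplicial object of $\Grp_{n+2}(\sC)$. Since $M\widetilde X\simeq MX$, the pair $(MD,M\widetilde T)$ is a model in $\sM_n^f$. By left exactness, $M(D_\bullet,T_\bullet)$ is the \v{C}ech nerve of the map
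\[
M(D_0,T_0)\longrightarrow(MD,M\widetilde T).
\]
This map acquires a section after applying $\Phi$, because $\Phi D_0\to\Phi D$ has one and $T_0$ is a pullback. Thus $(D_\bullet,T_\bullet)$ is $\Phi$-split. By Proposition \ref{prop:monadic}, the realization of $M(D_\bullet,T_\bullet)$ is $(MD,M\widetilde T)$.

Suppose that $\Phi$ is monadic on $\Grp_{n+2}(\sC)[v_n^{-1}]$. By Theorem \ref{thm:BB}, our simplicial object has a colimit in this localization, and $\Phi$ preserves it. The colimit is represented by some model $(D',T')$ in $\cS_{\geq n+2}$. By Proposition \ref{prop:monadic}, $M$ preserves this colimit too, so that
\begin{equation}\label{eq:lift}
M(D',T')\simeq(MD,M\widetilde T).
\end{equation}
After applying the left exact functor $C$, we may assume that all terms of $(D',T')$ lie in $\sT$. By \eqref{eq:notgood}, the space $X'=X(D')$ is not good.

\emph{The contradiction.} Consider a map $T''\to X''$ in $\sT_{n+3}$ which admits a section, and let $F''$ be its fiber. Call the map \emph{faithful} if the monodromy action makes $K_*F''$ a faithful $K_*\Omega X''$-module. This property depends only on the image of the map under $M$. Indeed, the unit $\id\to sM$ induces $v_n$-equivalences in $\sT_{n+3}$ on bases and on fibers. By Corollary \ref{cor:homology} these give isomorphisms on $K_*\Omega X''$ and $K_*F''$, compatible with the actions.

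The fiber of $\tau\widetilde T\to\tau\widetilde X$ is $(\Omega\widetilde X)_+\wedge V'$. Its reduced homology is the nonzero free $K_*\Omega\widetilde X$-module $K_*\Omega\widetilde X\otimes_{K_*}\widetilde K_*V'$. Since $\widetilde X$ is good, the map is faithful. By \eqref{eq:lift}, the map $\tau T'\to\tau X'$ is faithful as well.

The fiber of the latter map is $\tau F'$, where $F'\in\sT$ is the fiber of $T'\to X'$. Corollary \ref{cor:homology} gives $K_*\tau F'\cong K_*F'$. So the action of $K_*\Omega\tau X'$ on this module factors through $K_*\Omega X'$. Faithfulness now forces $K_*\Omega\tau X'\to K_*\Omega X'$ to be injective. This says that $X'$ is good, a contradiction.

\emph{Smaller values of $k$.} For $k<n+2$, use the compactly generated $\infty$-category $\sC_k=\Grp_{n+2-k}(\sC)$. Dunn additivity gives $\Grp_k(\sC_k)\simeq\Grp_{n+2}(\sC)$. Forgetting the group structure gives $\Sp_{T(n)}(\sC_k)\simeq\Sp_{T(n)}(\sC)$, since the latter is stable. The forgetful functor $\sC_k\to\sC$ is left exact and finitary. So by \eqref{eq:coeff}, the two Bousfield--Kuhn functors agree up to a suspension.
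\end{proof}

It remains to prove Propositions \ref{prop:bad} and \ref{prop:cover}. For the first we use the theorem of Wilson and Ravenel--Wilson \cite{Wil,RW} that, for every integer $a$, the base component $\Omega^\infty_0\Sigma^{2a}MU_{(p)}$ has free $\ZZ_{(p)}$-homology concentrated in even degrees. The same then holds for any sum of even suspensions of $MU_{(p)}$. We combine this with obstruction theory for even cells, in the spirit of Chadwick and Mandell \cite{CM}.

\begin{proof}[Proof of Proposition \ref{prop:bad}]
\emph{A space with even homotopy groups.} The module $R=E/p$ admits the structure of an $\mathbb{E}_1$-algebra over $E$ \cite{Ang,HW}. The group $BGL_1E$ of trivial invertible $E$-modules acts on the space $BGL_1R$ of free $R$-modules of rank one. Let $Q$ be the homotopy orbit space. We have a fiber sequence
\[
BGL_1E\longrightarrow BGL_1R\longrightarrow Q\xrightarrow{\;q\;}B^2GL_1E ,
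\]
whose first map is induced by the unit. Thus $\Omega^2Q$ is the fiber of $GL_1E\to GL_1R$. Its base component is $\Omega_0^\infty E$, which maps to $GL_1E$ by $x\mapsto1+px$. In particular, the homotopy groups of $\tau_{\geq3}Q$ are $p$-local and concentrated in even degrees.

\emph{An infinite loop space mapping to $Q$.} Choose a complex orientation of $E$. Let $N$ be a sum of even suspensions of $MU_{(p)}$, one for each homogeneous element of $E_*$, and let $g\colon N\to E$ be the resulting map. By Landweber exactness, $g\otimes S$ is surjective on homotopy groups for every spectrum $S$.

Put $W=\Sigma^2\Omega_0^\infty N$. The map $\Omega_0^\infty g$ has an adjoint $W\to\tau_{\geq3}Q$. Let $Y=\Omega^\infty(MU_{(p)}\otimes\Sigma^\infty W)$. Since $W$ has free even homology, the spectrum $MU_{(p)}\otimes\Sigma^\infty W$ is a sum of even suspensions of $MU_{(p)}$. So $Y$ has free even homology as well. The unit $W\to Y$ is split injective on homology, a retraction being given by $MU_{(p)}\to H\ZZ_{(p)}$. Hence $H_*(Y,W;\ZZ_{(p)})$ is free and even. All obstruction groups $H^{j+1}(Y,W;\pi_j\tau_{\geq3}Q)$ therefore vanish, and the map $W\to Q$ extends to $h\colon Y\to Q$. Define
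\[
u=qh\colon Y\to B^2GL_1E,\qquad Z_1=Y\times_{B^2GL_1E}B^{n+2}\ZZ/p^\infty,\qquad Z=C\tau_{\geq n+2}Z_1 ,
\]
where the pullback is formed using $B^2\chi$. The functor $M$ is left exact and kills Eilenberg--MacLane spaces, so $MZ\simeq\fib(Mu)$. The projection from $Z_1$ induces a homomorphism
\[
c\colon\pi:=\pi_{n+2}Z\longrightarrow\ZZ/p^\infty .
\]

\emph{The homomorphism $c$ is surjective.} Let $\Gamma$ be the fiber of $\mathbb{S}_{(p)}\to L_{n-1}^f\mathbb{S}$. By (F4), the space $J=B^n\ZZ/p^\infty$ is $L_{n-1}^f$-acyclic. So the pointed map $\chi-1\colon J\to\Omega^\infty E$ lifts to $\Omega^\infty(\Gamma\otimes E)$. Let $Z_0$ be the $n$-connective cover of the pullback of
\[
J\longrightarrow\Omega^\infty(\Gamma\otimes E)\xleftarrow{\;p\cdot g\;}\Omega^\infty(\Gamma\otimes N).
\]
The image of $\pi_nJ$ in $\pi_n(\Gamma\otimes E)$ is $p$-divisible, so it is contained in the image of $p\cdot g$. Hence $\pi_nZ_0\to\pi_nJ$ is surjective.

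The space $Z_0$ is $n$-connective and $(n-1)$-trivial, and its fundamental group is solvable. Lemmas \ref{lem:acyclic} and \ref{lem:smash} show that $\Sigma^2Z_0\in\sT$. By construction, the composites
\[
Z_0\to J\xrightarrow{\;\chi\;}GL_1E\qquad\text{and}\qquad Z_0\to\Omega^\infty_0N\xrightarrow{\;1+pg\;}GL_1E
\]
are homotopic. Taking adjoints gives a map $\Sigma^2Z_0\to Z_1$ whose composite to $B^{n+2}\ZZ/p^\infty$ is surjective on $\pi_{n+2}$. It factors through $Z$, because $\Sigma^2Z_0\in\sT$. So $c$ is surjective.

\emph{The space $Z$ is not good.} The maps $Z\to Y\to Q$ and $B^2(\chi\circ c)$ define a map from the fiber sequence $\tau Z\to Z\to B^{n+2}\pi$ to the fiber sequence $BGL_1R\to Q\to B^2GL_1E$. Extending both to the left, we see that the composite
\[
B^n\pi\xrightarrow{\;\chi\circ c\;}GL_1E\longrightarrow GL_1R\longrightarrow\Omega^\infty K
\]
factors through $B^n\pi\to\Omega\tau Z$. If $Z$ were good, this last map would vanish on reduced $K$-homology, and hence on reduced $K$-cohomology. The composite would then represent $1\in K^0(B^n\pi)$, contradicting (H3).
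\end{proof}

For the last proof we need a result of Heuts and Lurie \cite[Section 4]{Heu}. If $U\colon\Sp_{T(n)}\to\Sp_{T(n)}$ is reduced and preserves sifted colimits, then it is \emph{coanalytic}. That is, $U\simeq\bigoplus_{j\geq1}U_j$ with $U_j(S)=(\partial_jU\otimes S^{\otimes j})_{h\Sigma_j}$, all formed $T(n)$-locally.

\begin{proof}[Proof of Proposition \ref{prop:cover}]
Recall that $L_{T(n)}$ is an equivalence from monochromatic spectra to $\Sp_{T(n)}$. For monochromatic $A$, the spectrum $PA=L_n^f\Sigma^\infty\ul A$ is again monochromatic. Applying $\Phi$ to the unit $\eta\colon\ul A\to\ul{PA}$ gives a natural section $A\to PA$ of the counit. Let $P'A$ be its cofiber. Then $PA\simeq A\oplus P'A$. Under this splitting $\eta=(\id,\theta_A)$, for a natural map $\theta_A\colon\ul A\to\ul{P'A}$ with $\Phi\theta_A\simeq0$.

Given $D=(A,A',f)$, put
\[
D_0=\bigl(A,\;A'\oplus P'A,\;(f,\theta_A)\bigr),
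\]
with its projection to $D$. Then $\Phi D_0$ is the arrow $(\Phi f,0)$, so $\Phi D_0\to\Phi D$ has a section.

The map $f$ corresponds to a map of spectra $PA\to A'$. Hence $f=\ul\phi+\ul\psi\circ\theta_A$ for maps of spectra $\phi\colon A\to A'$ and $\psi\colon P'A\to A'$. Shearing by $\psi$ identifies $X(D_0)$ with
\[
X_\phi=\fib\bigl((\ul\phi,\theta_A)\colon\ul A\to\ul A'\times\ul{P'A}\bigr).
\]
This space is functorial in the arrow $\phi$. For $S\in\Sp_{T(n)}$, the arrow $S\otimes\phi$ is again a map of monochromatic spectra. It preserves colimits as a functor of $S$, and its value at the unit $\mathbb{S}_{T(n)}$ is $\phi$. Define
\[
U(S)=L_{T(n)}\Sigma^\infty\Omega\tau X_{S\otimes\phi}\simeq\Sigma^\infty_{T(n)}\Omega MX_{S\otimes\phi},
\]
where the equivalence comes from Corollary \ref{cor:homology}.

We claim that the reduced functor $U$ preserves sifted colimits. By (F1), a functor into $\sM_n^f$ preserves them if and only if its composite with $\Phi$ does. This applies to $A\mapsto M\ul A$, because $\Phi\ul A\simeq L_{T(n)}A$. It follows that $L_{T(n)}PA\simeq\Sigma^\infty_{T(n)}M\ul A$ and $L_{T(n)}P'A$ preserve sifted colimits in $A$. Taking fibers, so does $S\mapsto\Phi X_{S\otimes\phi}$. Hence so do $S\mapsto\Omega MX_{S\otimes\phi}$ and $U$.

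We can therefore write $U\simeq\bigoplus_{j\geq1}U_j$. Loop multiplication gives natural maps $U^{\otimes r}\to U$. The functor $U^{\otimes r}$ is the diagonal of a functor which is reduced in each of $r$ variables, so its $(r-1)$-excisive approximation vanishes \cite[Lemma 3.2]{Goo}. Thus the component $U^{\otimes r}\to U_j$ is null for $j<r$.

Evaluate at $S=\mathbb{S}_{T(n)}$. The augmentation ideal $\mathfrak{a}$ of $K_*\Omega\tau X_\phi$ is the direct sum $\bigoplus_jK_*U_j(S)$, and $\mathfrak{a}^r$ lies in the summands with $j\geq r$. So $\bigcap_r\mathfrak{a}^r=0$. By (H1), the image of $I(\pi_{n+2}X_\phi)$ is contained in this intersection. Hence $X_\phi$ is good.
\end{proof}

\end{document}
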